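\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,booktabs}
\usepackage[left=3.4cm,right=3.4cm,bottom=3.4cm,top=3.4cm]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rD}{\mathsf{D}}
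\newcommand{\rE}{\mathsf{E}}
\newcommand{\rT}{\mathsf{T}}
\newcommand{\tD}{\tilde{\mathsf{D}}}
\newcommand{\tE}{\tilde{\mathsf{E}}}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Nodal Enriques surfaces and their least singular Reye models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in every characteristic, which Enriques surfaces are smooth Reye congruences. For all other nodal Enriques surfaces, we compute the least number of curves contracted by a Fano--Reye polarization.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be an Enriques surface over an algebraically closed field of characteristic \(p \geq 0\). A \emph{Fano polarization} \(H\) on \(X\) defines a birational morphism \(\varphi_H\) onto a surface \(Y \subseteq \IP^5\) of degree~\(10\) with at most rational double points. If \(Y\) lies on a smooth quadric, that is, on the Grassmannian \(\IG(1,3)\) of lines in \(\IP^3\), then \(H\) is a \emph{Fano--Reye polarization} and \(Y\) is a \emph{Reye model} of~\(X\). We call \(X\) a \emph{smooth Reye congruence} if it has a smooth Reye model or, equivalently, an ample Fano--Reye polarization.

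The classical examples are the surfaces \(R(W)\) of lines that lie on a pencil of quadrics belonging to a regular web \(W\) of quadrics in \(\IP^3\). They are \emph{nodal}, meaning that they contain a \((-2)\)-curve, and Cossec \cite{Cossec} showed that the general nodal complex Enriques surface is of this form. For \(p \neq 2\), every Reye model comes from a web, possibly a non-regular one (see \cite[Theorem~1]{DR}, \cite[Section~4]{CV} and \cite[Remark~3.8]{MMV}).

Martin, Mezzedimi and Veniani \cite[Theorem~1.1]{MMV} proved that every nodal Enriques surface with \(K_X \not\sim 0\) has a Reye model. Their theorem says nothing about the singularities of this model, and singularities cannot always be avoided. An obvious necessary condition for smoothness is that \(X\) have \emph{non-degeneracy \(10\)}, that is, some ample Fano polarization. This condition was stated to be sufficient in \cite[p.~40]{DR}, but Kond\=o's surface of type~VII is a counterexample \cite[Section~6]{MMV}. In this paper, we find the correct condition.

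Let \(\Delta(X) \subseteq \Num(X)/2\Num(X)\) consist of the classes of the \((-2)\)-curves and their images under the Weyl group of \(X\). This is the reduction modulo \(2\) of Nikulin's root invariant \cite{Nikulin}.

\begin{theorem} \label{thm:smooth}
A nodal Enriques surface \(X\) is a smooth Reye congruence if and only if none of the following holds:
\begin{enumerate}
\item \(X\) contains a configuration of \((-2)\)-curves of type \(\rD_6\) or \(2\rD_4\);
\item \(X\) contains a chain \(R_1,\ldots,R_7\) of \((-2)\)-curves of type \(\rA_7\) such that \(R_1+R_3+R_5+R_7\) is not divisible by \(2\) in \(\Num(X)\);
\item \(X\) has a half-fiber of type \(\mathrm{I}_1^*\) (which requires \(p = 2\));
\item \(\Delta(X)\) is of type \(2\rA_5\).
\end{enumerate}
\end{theorem}

We deduce this from a statement that covers every nodal surface. The \emph{Reye defect} \(\delta(X)\) is the least number of curves contracted by a Fano--Reye polarization on \(X\). Like a root system, \(\Delta(X)\) splits into orthogonal components, whose possible types are listed in Proposition~\ref{prop:types}. The types \(\rA_n\), \(\rD_n\), \(\rE_n\) are reductions of the root systems with these names, and a prime indicates that the simple roots become linearly dependent. We call a component \emph{large} if it is not of type \(\rA_1\), \(\rA_2\), \(\rA_3\) or \(\rA_4\).

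\begin{theorem} \label{thm:defect}
Let \(X\) be a nodal Enriques surface. Then the large components of \(\Delta(X)\) form one of the entries in the first column of Table~\ref{tab:defect}, the Reye defect of \(X\) is given by the second column, and \(X\) has a Reye model with the singularities in the third column.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\toprule
large components of \(\Delta(X)\) & \(\delta(X)\) & singularities \\
\midrule
none, \(\rA_5\), \(\rA_6\), \(\rA_7'\), \(\rD_4\), \(\rD_5\), \(\rE_6\), \(\tD_4\) & \(0\) & none \\
\(2\rA_5\) & \(1\) [\(0\)] & \(\rA_1\) [none] \\
\(\rA_7\), \(\rD_6\), \(2\rD_4\), \(\rD_4+\rD_5\), \(\tD_5\), \(\rD_4+\tD_4\) & \(1\) & \(\rA_1\) \\
\(\rA_8\), \(\rD_7\), \(2\rD_5\), \(\rD_4+\tD_5\) & \(2\) & \(2\rA_1\) \\
\(\tD_6\), \(2\tD_4\) & \(2\) & \(\rA_2\) \\
\(\rA_9\), \(\rD_8'\), \(\rE_7\), \(\tE_6\) & \(3\) & \(3\rA_1\) \\
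\(\rD_8\) & \(3\) & \(\rA_1+\rA_2\) \\
\(\tD_7\) & \(3\) & \(\rA_3\) \\
\(\rD_9\) & \(4\) & \(2\rA_2\) \\
\midrule
\(\tE_7\) & \(5\) [\(6\)] & \(\rA_5\) [\(3\rA_1+\rA_3\)] \\
\(\rE_8\), \(\rT_{3,3,4}\) & \(6\) & \(3\rA_2\) \\
\(\tD_8'\) & \(6\) & \(3\rA_1+\rA_3\) \\
\(\rT_{2,4,5}\) & \(7\) [\(8\)] & \(\rA_7\) [\(\rA_3+\rA_5\)] \\
\(\tE_8\) & \(8\) & \(\rA_3+\rA_5\) \\
\(\rT_{2,3,7}\) & \(9\) & \(\rA_9\) \\
\bottomrule
\end{tabular}
\medskip
\caption{The Reye defect. The entries in brackets apply when \(\Delta(X)\) has further components besides the large ones.}
\label{tab:defect}
\end{table}

The types \(\tD\), \(\tE\) and \(\rT\) can only appear if the canonical cover of \(X\) is inseparable; we do not study which of them are realized. For the remaining surfaces, Theorem~\ref{thm:defect} gives a uniform statement.

\begin{corollary} \label{cor:etale}
Let \(X\) be a nodal Enriques surface whose canonical cover \(\widetilde X\) is \'etale, as is the case for \(p \neq 2\). Then \(X\) has a Reye model with at most three singular points, each of type \(\rA_1\) or \(\rA_2\). If \(\widetilde X\) has Picard number at most \(15\), then \(X\) is a smooth Reye congruence.
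\end{corollary}

The bound \(15\) is sharp: in Picard number \(16\), there is a \(4\)-dimensional family of complex Enriques surfaces of non-degeneracy \(10\) that are nodal but are not smooth Reye congruences (Example~\ref{ex:D6}). Among Kond\=o's seven types of surfaces with finite automorphism group, only type~VI is a smooth Reye congruence (Example~\ref{ex:Kondo}).

\begin{remark}
The analogous problem for Fano polarizations without the Reye condition was solved by Moschetti, Rota and Schaffler \cite{MRS} for the \((\tau,\bar\tau)\)-generic complex surfaces of Brandhorst and Shimada \cite{BS}, with the help of a computer. The study of polarizations on nodal surfaces by reduction modulo \(2\) goes back to Cossec and Dolgachev \cite{CDnodal} and was developed systematically, for \(p \neq 2\), by Brandhorst and Gonz\'alez-Alonso \cite{BG}. Our proofs require neither genericity assumptions nor computer calculations.
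\end{remark}

The proof proceeds as follows. In Section~\ref{sec:preliminaries}, we show that a root whose class lies in \(\Delta(X)\) is effective up to sign. In Section~\ref{sec:Reye}, we combine this with the Reye bundle criterion of \cite{MMV}, for which we give a proof that also covers the case \(K_X \sim 0\). The outcome is that \(H\) or \(H+K_X\) is a Fano--Reye polarization exactly when the class \(h\) of \(H\) lies in \(\Delta(X)\). This turns the problem into a finite one: in the symplectic space \(h^\perp/\langle h\rangle \cong \IF_2^8\), the image of \(\Delta(X) \cap h^\perp\) has to be moved away from \(45\) given vectors. We list the possible components of \(\Delta(X)\) in Section~\ref{sec:roots} and solve the finite problem in Section~\ref{sec:short}. Theorem~\ref{thm:defect} is proved in Section~\ref{sec:defect}, and Theorem~\ref{thm:smooth} and Corollary~\ref{cor:etale} in Section~\ref{sec:smooth}.

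\section{Preliminaries} \label{sec:preliminaries}

In this section, we collect the facts on Fano polarizations that we need and introduce the set \(\Delta(X)\).

Throughout, \(X\) is an arbitrary Enriques surface, \(L = \Num(X)\) is its numerical lattice, and \(W_X\) is the group generated by the reflections in \((-2)\)-curves. A \emph{root} is a vector of square \(-2\) in \(L\). A class in \(L\) is \emph{effective} if it contains an effective divisor. Up to sign, every class of non-negative square is \(W_X\)-equivalent to a nef class. A primitive, nef, isotropic class contains one or two effective divisors, the \emph{half-fibers} of a genus one fibration (see \cite[Chapter~2]{CDL}).

For a big and nef divisor \(D\), let \(\Phi(D)\) be the minimum of \(D.F\) over all half-fibers \(F\). A Fano polarization is a nef divisor \(H\) with \(H^2 = 10\) and \(\Phi(H) = 3\). It satisfies \(3H \equiv E_1+\ldots+E_{10}\) for a \emph{\(10\)-sequence} of effective divisors with \(E_i.E_j = 1-\delta_{ij}\). This sequence is a union of \emph{strings}
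\[
F,\quad F+R_1,\quad \ldots,\quad F+R_1+\ldots+R_r,
\]
where \(F\) is a half-fiber and the \emph{tail} \(R_1,\ldots,R_r\) is a chain of \(r \geq 0\) smooth rational curves. The morphism \(\varphi_H \colon X \to \IP^5\) is birational onto a normal surface, and it contracts each non-empty tail to a point of type \(\rA_r\) (see \cite[Theorem~2.4.16, Lemma~3.5.2]{CDL}).

\begin{proposition}[{\cite[Proposition~2.3, Lemma~2.7, Propositions~2.9 and~2.13]{MMV}}] \label{prop:Fano}
Let \(H\) be a Fano polarization and let \(E\) be the last member of one of its strings.
\begin{enumerate}
\item If \(D \neq 0\) is effective and \(D^2 \geq 0\), then \(H.D \geq 3\). If \(h^0(D) \geq 2\), then \(H.D \geq 6\).
\item The curves orthogonal to \(H\) are the curves in the tails. An effective divisor \(D\) with \(D^2 = 0\) and \(H.D = 3\) is numerically equivalent to some \(E_i\), and it satisfies \(h^0(D) = 1\) and \(h^1(D) = 0\).
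\item The divisor \(H-E\) is nef and \(h^0(H-E) = 3\).
\item If \(C \equiv H-2E\) is effective, then \(D^2 < 0\) for all \(0 < D \leq C\).
\end{enumerate}
\end{proposition}

By Riemann--Roch, (1) shows that no divisor satisfies both \(D^2 > 0\) and \(0 \leq H.D \leq 5\). We use this repeatedly.

\begin{lemma} \label{lem:last}
With \(H\) and \(E\) as above, the following hold:
\begin{enumerate}
\item If \(D\) is effective, \(H.D = 0\) and \((E+D)^2 \geq 0\), then \(D = 0\).
\item The linear system \(|H-E|\) has no base points.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), Proposition~\ref{prop:Fano} gives \(E+D \equiv E_j\) for some \(j\). Every curve \(R\) in a tail satisfies \(E.R \leq 0\), so \(E.E_j = E.D \leq 0\). Hence \(E_j = E\) and \(D = 0\).

For (2), recall that a big and nef divisor with \(\Phi \geq 2\) is base point free \cite[Theorem~4.4.1]{CD}. If a half-fiber \(F\) satisfied \((H-E).F = 1\), then \(D = H-E-2F\) would satisfy \(D^2 = 0\) and \(D.F = 1\). It would thus be effective and non-zero, with \(H.D = 7-2H.F \leq 1\), contradicting Proposition~\ref{prop:Fano}.
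\end{proof}

Let \(V = L/2L\), and write \(\bar x\) for the class of \(x \in L\). The space \(V\) carries the non-degenerate quadratic form \(q(\bar x) = x^2/2 \bmod 2\), of Arf invariant \(0\). A vector or subspace is \emph{singular} if \(q\) vanishes on it. By Witt's theorem, every isometry between subspaces of \(V\) extends to \(V\). We also use the well-known fact that \(\mathrm{O}(L) \to \mathrm{O}(V)\) is surjective; it holds because \(\mathrm{O}(V)\) is generated by reflections and every vector with \(q = 1\) is the class of a root.

\begin{definition}
We denote by \(\Delta = \Delta(X) \subseteq q^{-1}(1)\) the union of the \(W_X\)-orbits of the classes \(\bar R\), where \(R\) runs through the \((-2)\)-curves on \(X\).
\end{definition}

For a vector bundle \(\cE\) of rank \(2\), set \(\disc(\cE) = c_1(\cE)^2-4c_2(\cE)\). This number does not change under twists by line bundles, and Riemann--Roch reads
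\begin{equation} \label{eq:RR}
\chi(\cE) = 2+\tfrac14\big(c_1(\cE)^2+\disc(\cE)\big), \qquad \chi(\cE^\vee \otimes \cE) = 4+\disc(\cE).
\end{equation}

For \(p \neq 2\), the next proposition is a known consequence of Riemann--Roch on the K3 cover (see \cite{Nikulin} and \cite[Section~3]{BG}; for a related approach through automorphisms in any characteristic, see \cite{BMS}). Our argument works with bundles of rank \(2\) on \(X\) instead, in the spirit of \cite{Kim}.

\begin{proposition} \label{prop:effective}
If \(r\) is a root with \(\bar r \in \Delta\), then \(r\) or \(-r\) is effective.
\end{proposition}
\begin{proof}
The canonical cover \(\pi \colon \widetilde X \to X\) is a torsor under a group scheme of length~\(2\), the surface \(\widetilde X\) is integral, and the algebra \(\cA = \pi_*\cO_{\widetilde X}\) is an extension of \(\omega_X\) by \(\cO_X\) (see \cite[Section~1.3]{CDL}). Such a torsor is trivial over \(\IP^1\). Thus, for every \((-2)\)-curve \(R\), the bundle \(\cA|_R\) is trivial and there is a surjection of algebras \(\cA \to \cO_R\).

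We claim that for every \(a \in \Delta\) there is an \(\cA\)-module \(\cE\), locally free of rank \(2\) over \(\cO_X\), such that \(c_1(\cE)\) has class \(a\) and \(\disc(\cE) \geq -2\). For \(a = \bar R\), take the kernel of \(\cA \to \cO_R\). It has \(c_1 \equiv -R\) and \(\chi = 1\), hence \(\disc = -2\).

Suppose that \(\cE\) has been found for \(a\), and let \(R\) be a \((-2)\)-curve with \(a.\bar R = 1\). Then \(\cE|_R \cong \cO_R(m) \oplus \cO_R(n)\) with \(m > n\). Since \(\cA|_R\) is a trivial bundle, \(\cO_R(m)\) is an \(\cA\)-submodule. So the kernel \(\cE'\) of \(\cE \to \cO_R(n)\) is an \(\cA\)-module. It is locally free with \(c_1(\cE') = c_1(\cE)-R\), and \eqref{eq:RR} gives
\[
\disc(\cE') = \disc(\cE)+2(m-n)-2 \geq \disc(\cE).
\]
Therefore, the claim holds for \(a+\bar R\), and by induction for all of \(\Delta\).

Now take \(a = \bar r\) and twist \(\cE\) so that \(c_1(\cE) \equiv r\). By \eqref{eq:RR}, \(\chi(\cE) \geq 1\). Hence one of the \(\cA\)-modules \(\cE\) and \(\cE^\vee \otimes \omega_X \cong \cE \otimes \det(\cE)^{-1} \otimes \omega_X\) has a non-zero section. The induced map from \(\cA\) to this module is injective, because the generic stalk of \(\cA\) is a field. Its determinant vanishes on an effective divisor of class \(\pm r\).
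\end{proof}

\begin{lemma} \label{lem:half-fiber}
Let \(F\) be a half-fiber and let \(r \in F^\perp\) be a root such that \(\bar r\) and \(\bar r+\bar F\) lie in \(\Delta\). Then there are a half-fiber \(G \equiv F\) and a divisor \(0 < D < G\) with \(D \equiv r+mF\) for some \(m \in \IZ\).
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:effective}, each root \(r+mF\) is effective up to sign, and the sign is that of its degree with respect to an ample divisor. So there is an \(m\) such that \(r+mF\) and \(-r-(m-1)F\) contain effective divisors \(D\) and \(D'\). Take \(G = D+D'\).
\end{proof}

\section{Reye bundles} \label{sec:Reye}

The goal of this section is Theorem~\ref{thm:frames}, which describes the singularities of all Reye models of \(X\) in terms of \(\Delta\). We fix a Fano polarization \(H\) and the last member \(E\) of one of its strings. As in \cite{MMV}, a \emph{Reye bundle} is a non-split extension
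\begin{equation} \label{eq:Reye}
0 \longrightarrow \cO_X(E) \longrightarrow \cV \longrightarrow \cO_X(H-E) \longrightarrow 0.
\end{equation}
It satisfies \(c_1(\cV) = H\), \(c_2(\cV) = 3\) and \(h^0(\cV) = \chi(\cV) = 4\) by Proposition~\ref{prop:Fano}.

\begin{lemma} \label{lem:stable}
If \(\cV\) is a Reye bundle, then every subsheaf \(\cO_X(M) \subseteq \cV\) satisfies \(H.M \leq 3\). Moreover, \(h^1(\cV(-E)) = 0\).
\end{lemma}
\begin{proof}
We may assume that \(\cO_X(M)\) is saturated, so that
\begin{equation} \label{eq:saturated}
M.(H-M) \leq c_2(\cV) = 3.
\end{equation}
Suppose that \(H.M \geq 4\). Then \(M^2 > 0\), hence \(H.M \geq 6\). The map \(\cO_X(M) \to \cO_X(H-E)\) is non-zero, so \(H-M \sim E+D\) with \(D\) effective and \(H.D \leq 1\). By \eqref{eq:saturated}, we have \((E+D)^2 \geq H.(E+D)-3 = H.D\). As \(H.(E+D) \leq 4\), this forces \(H.D = 0\), and then \(D = 0\) by Lemma~\ref{lem:last}. Thus \eqref{eq:Reye} splits, a contradiction.

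It follows that \(h^2(\cV(-E)) = h^0(\cV(E-H+K_X)) = 0\). Since \(\chi(\cV(-E)) = 1\), it remains to exclude that \(\cV(-E)\) has two independent sections. Their wedge product would be a section of the non-trivial line bundle \(\cO_X(H-2E)\), so some non-zero section \(s\) would vanish at a point. As \(c_2(\cV(-E)) = 0\), the divisorial part \(D\) of the zero scheme of \(s\) is non-zero. But \(\cO_X(E+D) \subseteq \cV\) is saturated, so \(H.D = 0\) by the first claim and \((E+D)^2 \geq 0\) by \eqref{eq:saturated}. This contradicts Lemma~\ref{lem:last}.
\end{proof}

\begin{lemma} \label{lem:generated}
Every Reye bundle \(\cV\) is globally generated.
\end{lemma}
\begin{proof}
Suppose that a surjection \(\cV \to k(x)\) kills all global sections. Since \(h^1(E) = 0\) and \(|H-E|\) has no base points, \(x\) lies on \(E\). Let \(\cG\) be the kernel of \(\cV|_E \to k(x)\). By Lemma~\ref{lem:stable}, all sections of \(\cV|_E\) extend to \(X\), so \(H^1(E,\cG) \neq 0\). Duality gives a non-zero map \(\cG \to \omega_E\). The annihilator of its image \(\cI\) defines a divisor \(0 < Z \leq E\), and \(\cI\) has finite colength in \(\omega_Z \subseteq \omega_E\). In particular, \(\chi(\cI) \leq Z^2/2\).

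Let \(\cU \subseteq \cV\) be the double dual of the preimage of \(\ker(\cG \to \cI)\). Then \(c_1(\cU) = H-Z\) and \(\chi(\cU) \geq 3-Z^2/2\), so \eqref{eq:RR} yields
\[
\disc(\cU) \geq 2H.Z-3Z^2-6.
\]
As \(0 \leq H.Z \leq 3\), either \(Z^2 \leq -2\), or \(Z^2 = 0\) and \(H.Z = 3\). In both cases, \(\disc(\cU) \geq 0\).

By \eqref{eq:RR} and Serre duality, one of \(\Hom(\cU,\cU)\) and \(\Hom(\cU,\cU \otimes \omega_X)\) has dimension at least~\(2\). The determinant is a scalar-valued quadratic form on this space, so the space contains a map of rank \(1\). Its kernel and the double dual of its image give invertible subsheaves \(\cO_X(M_1)\) and \(\cO_X(M_2)\) of \(\cU\) with \(M_1+M_2 \equiv H-Z\). Then \(H.M_1+H.M_2 \geq 7\), contradicting Lemma~\ref{lem:stable}.
\end{proof}

For \(K_X \not\sim 0\), the implications (3) \(\Leftrightarrow\) (2) \(\Rightarrow\) (1) below are \cite[Lemma~3.3, Theorem~3.7]{MMV}, which build on \cite{CV} and \cite{DR}.

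\begin{proposition} \label{prop:criterion}
The following are equivalent:
\begin{enumerate}
\item \(H\) is a Fano--Reye polarization;
\item there is a Reye bundle as in \eqref{eq:Reye};
\item \(|H-2E+K_X| \neq \emptyset\).
\end{enumerate}
\end{proposition}
\begin{proof}
The space of extensions \eqref{eq:Reye} is dual to \(H^1(X,\cO_X(C))\), where \(C = H-2E+K_X\). Since \(C^2 = -2\) and \(H.C = 4\), we have \(h^1(C) = h^0(C)\). So (2) and (3) are equivalent.

Assume (2). We show that \(\gamma \colon \bigwedge^2 H^0(\cV) \to H^0(\cO_X(H))\) is injective. A decomposable element of the kernel would give an invertible subsheaf of \(\cV\) with two independent sections, which is excluded by Lemma~\ref{lem:stable} and Proposition~\ref{prop:Fano}. An indecomposable element of the kernel would identify \(H^0(\cV)\) with its dual in such a way that the evaluation map and its transpose form a complex
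\[
0 \longrightarrow \cV^\vee \longrightarrow \cO_X^{\oplus 4} \longrightarrow \cV \longrightarrow 0.
\]
This complex is exact by Lemma~\ref{lem:generated}, so \(c_1(\cV)^2 = 2c_2(\cV)\), which is false. Hence \(\gamma\) is an isomorphism of \(6\)-dimensional spaces, and \(\varphi_H\) is the morphism \(X \to \IG(1,3)\) defined by \(\cV\), followed by the Pl\"ucker embedding.

Assume (1), and let \(Q\) be a smooth quadric containing \(\varphi_H(X)\). The sections of \(\cO_X(H)\) vanishing on \(E\) cut out a plane \(\Pi \subseteq \IP^5\). By Lemma~\ref{lem:last}, \(\varphi_H^{-1}(\Pi) = E\) as schemes. A general hyperplane avoids the images of the tails, so it cuts out on \(E\) a subscheme of length \(3\) that is embedded by \(\varphi_H\). Thus a general line in \(\Pi\) meets \(Q\) in length at least \(3\), and \(\Pi \subseteq Q\).

Every plane in \(Q \cong \IG(1,3)\) is the zero scheme of a section of one of the two globally generated universal bundles of rank \(2\). The pullback \(\cV\) of this bundle has determinant \(\cO_X(H)\) and a section with zero scheme \(E\), so it is an extension as in \eqref{eq:Reye}. The extension does not split, because \(\cO_X(E)\) is not globally generated.
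\end{proof}

\begin{definition}
A \emph{frame} is a basis \((f_1,\ldots,f_{10})\) of \(V\) with \(q(f_i) = 0\) and \(f_i.f_j = 1-\delta_{ij}\). We call two indices \(i,j\) equivalent if \(i = j\) or \(f_i+f_j \in \Delta\). Since \(\Delta\) is stable under the reflections in its elements, this is an equivalence relation. Its classes are the \emph{blocks} of the frame.
\end{definition}

\begin{theorem} \label{thm:frames}
The classes \(\bar E_1,\ldots,\bar E_{10}\) attached to a Fano polarization \(H\) form a frame with sum \(\bar H\), and the following hold:
\begin{enumerate}
\item The blocks of this frame are the strings of the \(10\)-sequence.
\item One of \(H\) and \(H+K_X\) is a Fano--Reye polarization if and only if \(\bar H \in \Delta\).
\item Every frame is \(W_X\)-equivalent to the frame of a Fano polarization.
\end{enumerate}
In particular, the singularity types of the Reye models of \(X\) are exactly the types \(\sum \rA_{b-1}\), with \(b\) running through the block sizes of a frame whose sum lies in \(\Delta\).
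\end{theorem}
\begin{proof}
If \(E_i\) and \(E_j\) are distinct members of one string, then their difference is, up to sign, a chain of \((-2)\)-curves, so \(\bar E_i+\bar E_j \in \Delta\). Conversely, if \(\bar E_i+\bar E_j \in \Delta\), then \(\pm(E_i-E_j)\) is effective by Proposition~\ref{prop:effective}. Being orthogonal to \(H\), it is a sum of curves in the tails. Each such curve is the difference of two members of one string, and \(E_1,\ldots,E_{10}\) are linearly independent. This proves (1).

If \(\bar H \in \Delta\), then the root \(H-2E\) is effective by Proposition~\ref{prop:effective}, since \(H.(H-2E) > 0\). So Proposition~\ref{prop:criterion} applies to \(H\) or to \(H+K_X\). Conversely, suppose that there is an effective divisor \(C \equiv H-2E\). We show by induction that \(\bar D \in \Delta\) for every \(0 < D \leq C\) with \(D^2 = -2\). Choose a \((-2)\)-curve \(R \leq D\) with \(D.R < 0\). If \(D \neq R\), then \(-4-2D.R = (D-R)^2 < 0\) by Proposition~\ref{prop:Fano}. Hence \(D.R = -1\), and \(D-R\) is the reflection of \(D\) in \(R\). This completes the induction, and \(D = C\) gives (2).

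For (3), recall that \(L\) contains vectors \(e_1,\ldots,e_{10}\) with \(e_i.e_j = 1-\delta_{ij}\), that \(y = \frac13\sum e_i\) lies in \(L\), and that \(|y.e| \geq 3\) for all isotropic \(e \neq 0\) (see \cite[Section~1.5]{CDL}). As \(\mathrm{O}(L)\) acts transitively on frames, we may assume that the \(e_i\) lift the given frame. After applying an element of \(\pm W_X\), the class \(y\) is nef, hence the class of a Fano polarization. By Proposition~\ref{prop:Fano}, the \(e_i\) are the classes of its \(10\)-sequence.
\end{proof}

Since every vector with \(q = 1\) is the sum of a frame, Theorem~\ref{thm:frames} recovers \cite[Theorem~1.1]{MMV} and shows that \(\delta(X)\) is defined for every nodal Enriques surface.

\section{Root systems modulo 2} \label{sec:roots}

In this section, we list the possible components of \(\Delta\).

A set \(\Sigma\) of non-zero vectors in a symplectic space over \(\IF_2\) is \emph{closed} if \(a+b \in \Sigma\) for all \(a,b \in \Sigma\) with \(a.b = 1\). For instance, \(\Delta\) is closed. Joining \(a\) and \(b\) whenever \(a.b = 1\) turns \(\Sigma\) into a graph, whose connected components are closed and mutually orthogonal. If \(\Gamma\) is closed and connected, then the group \(W(\Gamma)\) generated by the transvections \(x \mapsto x+(x.a)a\), \(a \in \Gamma\), acts transitively on \(\Gamma\). An isolated vector is a component of type \(\rA_1\).

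\begin{definition} \label{def:A(n,k)}
Let \(n \geq 2\). Let \(x_0 = 0\), let \(x_1,\ldots,x_n\) be vectors with \(x_i.x_j = 1-\delta_{ij}\), and let \(N\) be a \(k\)-dimensional subspace orthogonal to itself and to all \(x_i\). The closed and connected set
\[
\{x_i+x_j+\nu \mid 0 \leq i < j \leq n,\ \nu \in N\}
\]
is said to be of type \(\rA(n,k)\).
\end{definition}

The only possible linear relation among \(x_1,\ldots,x_n\) modulo \(N\) is \(x_1+\ldots+x_n \in N\), and it requires \(n\) to be odd. A set of type \(\rA(2,k)\) has the form \((P \setminus 0)+N\) for a non-degenerate plane \(P\). A set of type \(\rA(3,k)\) is of type \(\rA(2,k)\) if the relation holds, and of type \(\rA(2,k+1)\) otherwise, so we may always assume \(n \neq 3\). We use the names
\begin{gather*}
\rA_2 = \rA(2,0), \quad \rA_3 = \rA(2,1), \quad \rD_4 = \rA(2,2), \quad \tD_4 = \rA(2,3), \\
\rA_n = \rA(n,0), \quad \rD_{n+1} = \rA(n,1), \quad \tD_{n+1} = \rA(n,2) \qquad (n \geq 4),
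\end{gather*}
and we add a prime if the relation holds.

We need the following theorem of Brown--Humphries and Janssen. An account can be found in \cite[Section~2.1]{Seven}.

\begin{theorem}[{\cite[Theorems~3.3, 4.1, 4.2]{BH}, \cite{Janssen}}] \label{thm:BH}
Let \(U\) be an \(\IF_2\)-vector space with an alternating form and a basis \(B\), with \(|B| \geq 3\), whose graph is connected. Let \(q_B\) be the quadratic refinement of the form with \(q_B(B) = \{1\}\). By repeatedly replacing a basis vector \(c\) with \(c+a\), for an adjacent basis vector \(a\), one can transform the graph into one of the following:
\begin{enumerate}
\item a path \(a_1,\ldots,a_m\) with leaves \(c_1,\ldots,c_l\) attached to \(a_m\);
\item a tree containing the diagram \(\rE_6\). In this case, the orbit of \(B\) under the group generated by its transvections is \(q_B^{-1}(1) \setminus \rad U\).
\end{enumerate}
\end{theorem}

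\begin{proposition} \label{prop:types}
Let \(\Gamma \subseteq q^{-1}(1)\) be a closed and connected subset of \(V\) with span \(U\). Then either \(\Gamma\) is of one of the types
\[
\rA_1,\ldots,\rA_9,\ \rA_7', \qquad \rD_4,\ldots,\rD_9,\ \rD_8', \qquad \tD_4,\ldots,\tD_7,\ \tD_8',
\]
or \(\Gamma = (U \cap q^{-1}(1)) \setminus \rad U\) and \(U\) is isometric to the reduction modulo \(2\) of the lattice of one of the diagrams
\[
\rE_6,\ \rE_7,\ \rE_8, \qquad \tE_6,\ \tE_7,\ \tE_8, \qquad \rT_{3,3,4},\ \rT_{2,4,5},\ \rT_{2,3,7}.
\]
In the latter case, we call this diagram the type of \(\Gamma\).
\end{proposition}
\begin{proof}
Assume \(|\Gamma| > 1\). We apply Theorem~\ref{thm:BH} to the free vector space on \(\Gamma\), with the form pulled back from \(V\). The orbit of the basis projects onto \(\Gamma\), and \(q_B\) is the pullback of \(q\).

In case (1), \(\Gamma\) is of type \(\rA(n,k)\): take \(x_i = a_1+\ldots+a_i\) for \(i \leq m\), take \(x_{m+1} = x_m+c_1\), and let \(N\) be spanned by the \(c_1+c_j\). The subspace \(N\) is singular. For \(g = 1,\ldots,5\), the vectors \(x_1,\ldots,x_{2g}\) span a non-degenerate space of Arf invariant \(1,1,0,0,1\), respectively. Hence \(n \leq 9\). For \(g = \lfloor n/2 \rfloor = 1,2,3,4\), the orthogonal complement of this space has Witt index \(3,2,2,1\), which bounds \(k\). If \(n\) is odd, then \(r = x_1+\ldots+x_n\) lies in this complement and is orthogonal to \(N\). For \(n = 5,9\), we have \(q(r) = 1\), so \(r \notin N\), and \(k = 0\) if \(n = 9\). For \(n = 7\), we have \(q(r) = 0\), so \(r \in N\) if \(k = 2\). This gives the first list.

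In case (2), \(U\) is the orthogonal sum of \(\rE_6/2\rE_6\) and a subspace of its complement, which has dimension \(4\) and Witt index \(1\). Up to isometry, there are \(1,2,3,2,1\) such subspaces of dimension \(0,1,2,3,4\). They give the second list.
\end{proof}

For a subset of \(V\) with span \(U\), we write \(d = \dim \rad U\) and \(2g = \dim U-d\). The large types with \(g \leq 2\) have the following invariants, where an asterisk means that \(\rad U\) is not singular:
\begin{equation} \label{eq:gd}
\begin{array}{c|ccccccc}
 & \rD_4 & \tD_4 & \rA_5 & \rD_5 & \tD_5 & \rD_6 & \tD_6 \\ \hline
(g,d) & (1,2) & (1,3) & (2,1)^* & (2,1) & (2,2) & (2,2)^* & (2,3)^*
\end{array}
\end{equation}

\begin{lemma} \label{lem:two.large}
If \(\Delta\) has more than one large component, then its large components are
\[
2\rD_4,\quad \rD_4+\tD_4,\quad 2\tD_4,\quad \rD_4+\rD_5,\quad \rD_4+\tD_5,\quad 2\rD_5 \quad \text{or} \quad 2\rA_5.
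\]
In the last case, the spans of the two components have the same radical \(\langle r \rangle\), and the only other vector that can belong to \(\Delta\) is \(r\).
\end{lemma}
\begin{proof}
Let \(N\) be the sum of the radicals of the spans of the large components, and let \(g_i\) be their invariants. Then \(\sum g_i+\dim N \leq 5\). Every large component has \(g+d \geq 3\), so all \(g_i \leq 2\).

If there were three or more large components, they would be \(3\rD_4\) with a common radical~\(N\). Then \(N^\perp/N\) would be a sum of three anisotropic planes and would have Arf invariant \(1\), which is impossible. So there are exactly two. If \((g_1,g_2) = (1,2)\), then the first is \(\rD_4\) and its radical, which is singular, contains that of the second. If \((g_1,g_2) = (2,2)\), then both have the same \(1\)-dimensional radical, and together they span its orthogonal complement. The lemma now follows from \eqref{eq:gd}.
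\end{proof}

\section{Short vectors} \label{sec:short}

In this section, we minimize the singularities over all frames with a given sum \(h \in \Delta\).

Choose one such frame, and identify the vector \(\sum_{i \in I} f_i\) with the subset \(I \subseteq \{1,\ldots,10\}\). Then \(q(I) = \binom{|I|}{2}\) and \(I.J = |I||J|+|I \cap J|\) modulo \(2\). The symplectic space \(S = h^\perp/\langle h \rangle\) consists of the even subsets up to complement. Each non-zero vector of \(S\) has a unique representative with two or four elements. We call the \(45\) vectors of the first kind \emph{short}.

The short vectors in a closed set \(\Sigma \subseteq S\) partition \(\{1,\ldots,10\}\) into blocks. If \(b\) runs through the block sizes, we call \(\sum \rA_{b-1}\) the \emph{short type} of \(\Sigma\), and \(\sum (b-1)\) its \emph{short rank}. Let \(\mu(\Sigma)\) be the least short rank of a translate of \(\Sigma\) under \(\Sp(S)\).

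The projection to \(S\) maps \((h^\perp \cap q^{-1}(1)) \setminus \{h\}\) bijectively onto \(S \setminus 0\). We denote by \(\Delta_h \subseteq S\) the image of \((\Delta \cap h^\perp) \setminus \{h\}\), which is a closed set. The stabilizer of \(h\) in \(\mathrm{O}(V)\) is transitive on the frames with sum \(h\). It also surjects onto \(\Sp(S)\), because an element of \(\Sp(S)\) lifts to an isometry of \((h^\perp,q)\). Hence, by Theorem~\ref{thm:frames}, the singularity types of the Reye models of \(X\) are the short types of the translates of the sets \(\Delta_h\), and
\begin{equation} \label{eq:delta}
\delta(X) = \min_{h \in \Delta} \mu(\Delta_h).
\end{equation}

We begin with lower bounds.

\begin{lemma} \label{lem:obstructions}
Every subset \(\Gamma \subseteq S\) of type \(\rA_5\) or \(\rD_4\) contains a short vector.
\end{lemma}
\begin{proof}
Suppose not, and represent the vectors of \(\Gamma\) by sets with four elements. If \(a,b \in \Gamma\) satisfy \(a.b = 1\), then \(|a \cap b| = 1\), since \(a+b\) is not short.

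For type \(\rA_5\), let \(d_t\) be the number of sets among \(x_1,\ldots,x_5\) that contain \(t \in \{1,\ldots,10\}\). Then \(\sum d_t = 20\) and \(\sum d_t(d_t-1) = 20\), whence \(\sum (d_t-2)^2 = 0\). So \(x_1+\ldots+x_5 = 0\), and \(\Gamma\) is of type \(\rA_5'\) rather than \(\rA_5\).

For type \(\rD_4\), write \(\Gamma = (P \setminus 0)+N\). The non-zero vectors of \(P\) are the sets \(\{t\} \cup T_i\), where \(T_1,T_2,T_3\) are disjoint triples not containing \(t\). Represent \(\nu \in N \setminus 0\) by a set not containing \(t\). It meets each \(T_i\) in zero or two elements. If it meets only \(T_i\), or misses only \(T_i\), then \((\{t\} \cup T_i)+\nu\) has two or eight elements and is short. So each \(\nu \in N \setminus 0\) meets each \(T_i\) in two elements. Applying this to distinct \(\nu\), \(\nu'\) and to their sum, we find \(|\nu \cap \nu'| = 3\). This contradicts \(\nu.\nu' = 0\).
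\end{proof}

\begin{lemma} \label{lem:monotone}
Let \(\Gamma' \subsetneq \Gamma\) be closed subsets of \(S\). If \(\Gamma\) is connected and \(\mu(\Gamma') > 0\), then \(\mu(\Gamma) > \mu(\Gamma')\). Consequently,
\begin{equation} \label{eq:lower}
\mu(\rA_n) \geq n-4, \qquad \mu(\rD_n) \geq n-3, \qquad \mu(\tD_n) \geq n-2,
\end{equation}
and the same bounds hold for the primed types other than \(\rA_5'\).
\end{lemma}
\begin{proof}
Translate \(\Gamma\) so that its short rank is \(\mu(\Gamma)\). It contains a short vector \(a\). Since \(W(\Gamma)\) is transitive on \(\Gamma\), some translate of \(\Gamma'\) lies in \(\Gamma \setminus \{a\}\). This translate defines a strictly finer partition, which proves the first claim. The bounds follow from Lemma~\ref{lem:obstructions} and the inclusions \(\rA_5 \subsetneq \rA_6 \subsetneq \ldots\), \(\rD_4 \subsetneq \rD_5 \subsetneq \ldots\) and \(\rD_n \subsetneq \tD_n\), obtained by omitting one of the \(x_i\) or by shrinking \(N\).
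\end{proof}

In the cases we need, these bounds are attained, whatever the other components are.

\begin{proposition} \label{prop:K5}
Let \(\Sigma \subseteq S\) be a closed set with a component \(\Gamma\) of one of the following types. Then \(\mu(\Sigma)\) is attained by a translate with the indicated short type.
\[
\begin{array}{c|ccccccc}
\Gamma & \rA_4,\ \rA_5' & \rA_5 & \rA_6,\ \rD_5 & \rA_7,\ \rD_6' & \rD_6 & \rD_7 & \tD_5 \\ \hline
\text{short type} & \emptyset & \rA_1 & 2\rA_1 & 3\rA_1 & \rA_1+\rA_2 & 2\rA_2 & \rA_3
\end{array}
\]
\end{proposition}
\begin{proof}
By \eqref{eq:lower}, it suffices to find translates of these types. We label the ten indices by the edges of the complete graph on \(\{0,\ldots,4\}\). Let \(o_i \in S\) be the set of edges through the vertex \(i\). These five vectors have pairwise product \(1\) and sum \(0\), so they span a non-degenerate subspace \(B\) of dimension \(4\). The non-zero vectors of \(C = B^\perp\) are the fifteen \(4\)-cycles \([ab|cd] = \{ac,ad,bc,bd\}\). If \(v\) denotes the fifth vertex, then in \(S\) we have
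\begin{equation} \label{eq:K5}
\begin{aligned}
o_v+[ab|cd] &= \{ab,cd\}, \\
o_a+o_b+[ab|cd] &= \{av,bv\}, \\
o_c+o_d+[ab|cd] &= \{cv,dv\}.
\end{aligned}
\end{equation}
This accounts for all \(45\) short vectors. In particular, \(B \cup C\) contains none.

The component \(\Gamma\) is of type \(\rA(n,k)\) with \(n \geq 4\). Put \(s = x_1+\ldots+x_4\). The vectors \(s+x_0,\ldots,s+x_4\) have pairwise product \(1\) and sum \(0\), so we may assume that \(s+x_i = o_i\) for \(i \leq 4\). Then \(C\) contains \(N\), the set \(\Sigma \setminus \Gamma\), and the vectors \(y_j = s+x_j\) for \(j \geq 5\). The \(y_j\) are orthogonal to \(N\) and have pairwise product \(1\). The vectors of \(\Sigma \setminus C\) are the \(o_i+o_{i'}+\nu\) with \(i \neq i'\) and the \(o_i+y_j+\nu\), where \(\nu \in N\). By \eqref{eq:K5}, the short vectors of \(\Sigma\) are
\begin{itemize}
\item \(\{av,bv\}\) and \(\{cv,dv\}\), for each \([ab|cd] \in N\);
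\item \(\{ab,cd\}\), for each \([ab|cd] \in \bigcup_{j \geq 5} (y_j+N)\).
\end{itemize}
For \(\rA_4\) and \(\rA_5'\), there are none. For \(\rA_5\), \(\rA_6\), \(\rA_7\), \(\rD_5\) and \(\rD_6'\), their number is \(1,2,3,2\) and \(3\), respectively. This equals the lower bound \eqref{eq:lower} for the short rank, so all blocks have at most two elements, as claimed.

In the other three cases, we use the remaining freedom to apply an element of \(\Sp(C)\). For \(\rD_6\), we arrange that \(N = \langle [12|34] \rangle\) and \(y_5 = [12|03]\). The non-trivial blocks are then \(\{01,02\}\) and \(\{12,03,04\}\). For \(\rD_7\), we arrange in addition that \(y_6 = [34|01]\), and the non-trivial blocks become \(\{34,01,02\}\) and \(\{12,03,04\}\). For \(\tD_5\), we take \(N = \langle [12|34],[13|24] \rangle\), and the only non-trivial block is \(\{01,02,03,04\}\).
\end{proof}

\begin{proposition} \label{prop:small}
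For a closed set \(\Sigma \subseteq S\), the following hold:
\begin{enumerate}
\item If \(\Sigma\) has a component of type \(\tD_4\), then \(\mu(\Sigma) = 2\), attained with short type \(\rA_2\).
\item If \(\Sigma\) has exactly \(e \in \{1,2\}\) components of type \(\rD_4\), then \(\mu(\Sigma) = e\), attained with short type \(e\rA_1\).
\item If all components of \(\Sigma\) are of type \(\rA_1\), \(\rA_2\) or \(\rA_3\), and \(\Sigma \cup \{0\}\) is not a Lagrangian subspace, then \(\mu(\Sigma) = 0\).
\end{enumerate}
\end{proposition}
\begin{proof}
The lower bounds follow from Lemmas~\ref{lem:obstructions} and~\ref{lem:monotone}. Consider the isotropic subspaces
\[
N_2 = \langle \{1,2,3,4\},\{1,2,5,6\} \rangle, \qquad N_3 = N_2+\langle \{1,3,5,7\} \rangle.
\]
The short vectors in \(N_3^\perp\) are the three pairs in \(\{8,9,10\}\). They span a plane \(P_0\) with \(N_3^\perp = P_0 \oplus N_3\). In (1), we may assume that the component is \(N_3^\perp \setminus N_3\). The rest of \(\Sigma\) then lies in \(N_3\), and the claim follows.

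The short vectors in \(N_2^\perp\) are \(\{1,2\}\), \(\{3,4\}\), \(\{5,6\}\) and the six pairs in \(\{7,8,9,10\}\). In \(N_2^\perp/N_2\), the first three have the same image \(u\), and the other six map bijectively onto \(u^\perp \setminus \langle u \rangle\). Write \(N_2^\perp/N_2\) as an orthogonal sum of two planes, neither of which contains \(u\). Each plane contains exactly one non-zero vector of \(u^\perp\). Taking preimages, we get orthogonal sets \(\Gamma_1\), \(\Gamma_2\) of type \(\rD_4\) with exactly one short vector each. The group \(W(\Gamma_i)\) is transitive on \(\Gamma_i\), and it fixes \(N_2\) and the other set pointwise. We conclude:
\begin{itemize}
\item[(\(*\))] A closed subset of \(\Gamma_1 \cup \Gamma_2 \cup N_2\) that contains exactly \(e\) of the two sets \(\Gamma_i\) has a translate of short type \(e\rA_1\).
\end{itemize}
In (2), we may assume that \(\Gamma_1\) is a component of \(\Sigma\). Since \(\Gamma_1^\perp = \Gamma_2 \cup N_2\), the claim follows from (\(*\)).

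In (3), write the components that are not of type \(\rA_1\) as \((P_i \setminus 0)+\langle \nu_i \rangle\) for \(i = 1,\ldots,m\), where \(\nu_i\) may be zero. The \(\nu_i\) and the isolated vectors lie in a Lagrangian subspace \(\Lambda\) of \((P_1 \oplus \ldots \oplus P_m)^\perp\), of dimension \(4-m\). For each value of \(m\), Witt's theorem allows us to move these data to a position without short vectors.

If \(m = 0\), take \(\Lambda = N_3+\langle \{9,10\} \rangle\). Its only short vector is \(\{9,10\}\), and by assumption we can arrange that this vector is not in \(\Sigma\).

If \(m = 1\), take \(\Lambda = N_3\), let \(P_1\) be the graph of an injective linear map \(\lambda \colon P_0 \to N_3\), and choose \(\nu_1\) with \(\langle \nu_1 \rangle \cap \lambda(P_0) = 0\).

If \(m = 2\), apply (\(*\)) with \(\Lambda = N_2\) and \(e = 0\).

If \(m = 3\), take \(\Lambda = \langle \{7,8,9,10\} \rangle\). Then \(\Lambda^\perp/\Lambda = P \oplus P^\perp\), where the plane \(P\) comes from the even subsets of \(\{7,\ldots,10\}\), and \(P^\perp\) from those of \(\{1,\ldots,6\}\). All short vectors of \(\Lambda^\perp\) map to \(P \cup P^\perp\). Identify \(\Lambda^\perp/\Lambda\) with the orthogonal sum of three copies of a symplectic plane in such a way that \(P\) is the diagonal. The three summands meet \(P \cup P^\perp\) only in \(0\), and we take them as the images of \(P_1,P_2,P_3\).

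If \(m = 4\), take \(P_1 \oplus P_2 = B\) and \(P_3 \oplus P_4 = C\), as in the proof of Proposition~\ref{prop:K5}.
\end{proof}

\section{The Reye defect} \label{sec:defect}

In this section, we prove Theorem~\ref{thm:defect}. We first describe the sets \(\Delta_h\).

A component of \(\Delta\) that does not contain \(h\) maps isomorphically onto a component of \(\Delta_h\). If it is of type \(\rA(n,k)\), then so is its image, which is primed if and only if \(x_1+\ldots+x_n \in N+\langle h \rangle\). The next lemma deals with the component containing \(h\).

\begin{lemma} \label{lem:residue}
Let \(\Gamma\) be the component of \(\Delta\) containing \(h\). If \(\Gamma\) is of type \(\rA_1\) or \(\rA(2,k)\), then it contributes only isolated vectors to \(\Delta_h\). In the following cases, it contributes one component \(\Gamma^\flat\) and possibly some isolated vectors:
\begin{gather*}
\begin{array}{c|ccccccccc}
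\Gamma & \rA_4 & \rA_5 & \rA_6 & \rA_7' & \rA_7 & \rA_8 & \rA_9 & \rE_6 & \rE_7,\ \tE_6 \\ \hline
\Gamma^\flat & \rA_2 & \rA_3 & \rA_4 & \rA_5' & \rA_5 & \rA_6 & \rA_7 & \rA_5' & \rD_6'
\end{array} \\[1ex]
\begin{array}{c|cccccccc}
\Gamma & \rD_5 & \rD_6 & \rD_7 & \rD_8' & \rD_8 & \rD_9 & \tD_5 & \tD_6,\ \tD_7 \\ \hline
\Gamma^\flat & \rA_3 & \rD_4 & \rD_5 & \rD_6' & \rD_6 & \rD_7 & \rD_4 & \tD_4,\ \tD_5
\end{array}
\end{gather*}
\end{lemma}
\begin{proof}
For type \(\rA(n,k)\), we may assume that \(h = x_{n-1}+x_n\). Then \(\Gamma \cap h^\perp\) consists of the vectors of \(h+N\), which are isolated in it, and, if \(n \geq 4\), of the set of type \(\rA(n-2,k)\) given by \(x_0,\ldots,x_{n-2}\) and \(N\). Moreover, \(x_1+\ldots+x_{n-2} \in N+\langle h \rangle\) if and only if \(x_1+\ldots+x_n \in N\).

For \(\rE_6\), \(\rE_7\) and \(\tE_6\), let \(U\) be the span of \(\Gamma\). The image of \(U \cap h^\perp\) in \(S\) is \(B \oplus N\), where \(B\) is non-degenerate of dimension \(4\) and \(N \cong \rad U\). The image of \(\Gamma \cap h^\perp\) contains \((B \setminus 0)+N\), and its other vectors lie in \(N\). Since \(B \setminus 0\) is of type \(\rA_5'\), the claim follows.
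\end{proof}

The exceptional case in Proposition~\ref{prop:small} is ruled out by geometry.

\begin{lemma} \label{lem:Lagrangian}
If the component \(\Gamma\) of \(h\) is of type \(\rA_1\) or \(\rA(2,k)\), then \(\Delta_h \cup \{0\}\) is not a Lagrangian subspace.
\end{lemma}
\begin{proof}
Otherwise, \(\Delta \cap h^\perp = h+\Lambda\) for a singular subspace \(\Lambda \subseteq h^\perp\) of dimension \(4\). We have \(\Gamma \cap h^\perp = h+N\) with \(N \subseteq \Lambda\) and \(\dim N \leq 3\). The set \(\Delta \setminus \Gamma = h+(\Lambda \setminus N)\) consists of isolated vectors of \(\Delta\). Choose \(f \in \Lambda \setminus 0\), with \(f \in N\) if \(N \neq 0\). Then \(\Delta\) contains at least four pairs \(\{a,a+f\}\) of isolated vectors.

Lift \(f\) to a primitive isotropic vector. After applying an element of \(\pm W_X\), we may assume that \(f = \bar F\) for a half-fiber \(F\). Since \(F^\perp/\IZ F \cong \rE_8\), each \(a\) as above is the class of a root in \(F^\perp\). By Lemma~\ref{lem:half-fiber}, there are a half-fiber \(G \equiv F\) and a divisor \(0 < D < G\) with \(D^2 = -2\) and \(\bar D \in \{a,a+f\}\). Being a root of the affine root lattice of \(G\), the divisor \(D\) is \(W_X\)-equivalent to a component \(R\) of \(G\). As \(\bar D\) is isolated, \(\bar R = \bar D\), and \(R\) meets every \((-2)\)-curve with even multiplicity. So \(G\) has exactly two components, with classes \(a\) and \(a+f\). Distinct pairs therefore give distinct half-fibers of \(|2F|\), of which there are at most two.
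\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
The first column of Table~\ref{tab:defect} is complete by Proposition~\ref{prop:types} and Lemma~\ref{lem:two.large}. For the upper part of the table, we use \eqref{eq:delta}.

Suppose first that there is no large component, or just one, of type \(\rA_5\), \(\rD_4\), \(\rD_5\) or \(\tD_4\). Take \(h\) in the large component if there is one. Then all components of \(\Delta_h\) are of type \(\rA_n\) with \(n \leq 4\). Hence \(\mu(\Delta_h) = 0\) by Propositions~\ref{prop:K5} and~\ref{prop:small}, together with Lemmas~\ref{lem:residue} and~\ref{lem:Lagrangian}.

Next, suppose that there is a single large component \(\Gamma\), of one of the other types in Lemma~\ref{lem:residue}. For \(h \in \Gamma\), Propositions~\ref{prop:K5} and~\ref{prop:small}, applied to the component \(\Gamma^\flat\), give the number and the singularities in the table. No \(h \notin \Gamma\) does better, since then \(\Delta_h\) contains the image of \(\Gamma\). Indeed, for the types \(\rA(n,k)\), the bound \eqref{eq:lower} is at least the value in the table. For \(\rE_7\) and \(\tE_6\), the chain \(\rD_5 \subsetneq \rE_6 \subsetneq \Gamma\) and Lemma~\ref{lem:monotone} give \(\mu(\Delta_h) \geq 4\).

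Now suppose that there are two large components. For every \(h\), the set \(\Delta_h\) contains the image of at least one of them. We again apply Propositions~\ref{prop:K5} and~\ref{prop:small}.
\begin{itemize}
\item For \(2\rD_4\), \(\rD_4+\rD_5\) and \(\rD_4+\tD_4\), we get \(\delta(X) \geq 1\). Taking \(h\) in the second component gives the short type \(\rA_1\).
\item For \(2\rD_5\) and \(2\tD_4\), we get \(\delta(X) \geq 2\). Taking \(h\) in either component gives \(2\rA_1\) and \(\rA_2\), respectively.
\item For \(\rD_4+\tD_5\), taking \(h\) in \(\tD_5\) produces two components of type \(\rD_4\), so \(\mu(\Delta_h) = 2\), with short type \(2\rA_1\). Every other \(h\) has \(\mu(\Delta_h) \geq 3\).
\item For \(2\rA_5\), let \(r\) be as in Lemma~\ref{lem:two.large}. If \(h \neq r\), then \(\Delta_h\) has a component of type \(\rA_5\), and \(\mu(\Delta_h) = 1\). If \(r \in \Delta\), then \(\Delta_r\) is of type \(2\rA_5'\), and \(\mu(\Delta_r) = 0\).
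\end{itemize}

It remains to treat the lower part of the table, where we work directly with frames. Let \(\Gamma\) be the large component and put \(Z = \Gamma^\perp\). Then \(\dim Z \leq 2\), \(\Delta \setminus \Gamma \subseteq Z\), and
\[
\Gamma = (Z^\perp \cap q^{-1}(1)) \setminus Z.
\]
For \(\tD_8'\), this equality holds because both sides have \(112\) elements; for the other types, it is part of Proposition~\ref{prop:types}.

Given a frame, group the indices \(i\) according to the linear form that \(f_i\) induces on \(Z\). There are at most \(|Z|\) groups. If \(i \neq j\) lie in one group, then \(f_i+f_j \in \Gamma\), unless \(f_i+f_j \in \rad Z\). So there are at most \(|Z|\) blocks if \(\rad Z\) contains no \(f_i+f_j\). Suppose instead that \(f_1+f_2 \in \rad Z\), which is possible only for \(\tE_7\) and \(\rT_{2,4,5}\). Then \(\{1,2\}\) is a group, and the other indices form at most \(|Z|/2\) groups. Each vector of \((Z \cap q^{-1}(1)) \setminus \Delta\) splits at most one group, and it splits it into two blocks. Therefore, if \(\Delta = \Gamma\), there are at most \(5\) blocks for \(\tE_7\) and at most \(3\) for \(\rT_{2,4,5}\). If \(\Delta \neq \Gamma\), these numbers drop to \(4\) and \(2\). This proves the lower bounds for \(\delta(X)\).

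By Witt's theorem, we can choose a frame in which \(Z\) is any given subspace of the right isometry type. We make the following choices.
\[
\begin{array}{llll}
\toprule
\Gamma & Z & \text{basis of } Z & \text{block sizes} \\
\midrule
\rE_8 & \text{hyperbolic plane} & \{1,2,3,4\},\ \{1,5,6,7\} & 1,3,3,3 \\
\rT_{3,3,4} & \text{anisotropic plane} & \{1,\ldots,6\},\ \{4,\ldots,9\} & 1,3,3,3 \\
\tD_8' & \text{singular plane} & \{1,2,3,4\},\ \{1,2,5,6\} & 2,2,2,4 \\
\tE_7,\ \Delta = \Gamma & Z = \rad Z,\ q|_Z \neq 0 & \{1,2\},\ \{3,4\} & 1,1,1,1,6 \\
\tE_7,\ \Delta \neq \Gamma & Z = \rad Z,\ q|_Z \neq 0 & \{1,2,3,4\},\ \{3,\ldots,8\} & 2,2,2,4 \\
\tE_8 & \text{singular line} & \{1,2,3,4\} & 4,6 \\
\rT_{2,4,5},\ \Delta = \Gamma & \text{non-singular line} & \{1,2\} & 1,1,8 \\
\rT_{2,4,5},\ \Delta \neq \Gamma & \text{non-singular line} & \{1,\ldots,6\} & 4,6 \\
\rT_{2,3,7} & 0 & & 10 \\
\bottomrule
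\end{array}
\]
In each case, the sum of the frame lies in \(Z^\perp \setminus Z\), hence in \(\Delta\). We conclude by Theorem~\ref{thm:frames}.
\end{proof}

\section{Nodal Enriques surfaces without ample Fano--Reye polarizations} \label{sec:smooth}

In this section, we translate the condition \(\delta(X) > 0\) into configurations of curves and give examples.

\begin{lemma} \label{lem:lift}
If \(\Delta\) contains a subset of type \(\rD_6\), \(\rA_7\) or \(2\rD_4\), then \(X\) satisfies condition (1) or (2) of Theorem~\ref{thm:smooth}.
\end{lemma}
\begin{proof}
The lattice \(L\) has a basis of roots with diagram \(\rT_{2,3,7}\), so it has primitive sublattices \(\rD_6\), \(\rA_7\), \(\rD_8\) and \(\rE_8\). By Witt's theorem, the subsets of \(q^{-1}(1)\) of type \(\rD_6\) form a single orbit under \(\mathrm{O}(V)\), and so do those of type \(\rA_7\). The subsets of type \(2\rD_4\) form two orbits, according to whether the two radicals span a space of dimension \(3\) or \(2\). These are realized by \(2\rD_4 \subseteq \rD_8\) and \(2\rD_4 \subseteq \rE_8\). Hence the given subset is the reduction of the set of roots of a sublattice \(M \subseteq L\) of the same type. The primitive closure \(M^+\) equals \(M\) in the first two cases, and it is \(\rD_8\) or \(\rE_8\) in the third.

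Choose \(y \in M^\perp\) with \(y^2 > 0\) such that all roots orthogonal to \(y\) lie in \(M^+\). After applying an element of \(\pm W_X\), we may assume that \(y\) is nef. By Proposition~\ref{prop:effective}, every root of \(M\) is, up to sign, a sum of \((-2)\)-curves orthogonal to \(y\). So the \((-2)\)-curves orthogonal to \(y\) form the Dynkin diagram of a lattice between \(M\) and \(M^+\). This lattice is \(\rD_6\), a primitive \(\rA_7\), or one of \(2\rD_4\), \(\rD_8\), \(\rE_8\). The last two diagrams contain \(\rD_6\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Suppose that one of the four conditions holds. In case (4), we have \(\delta(X) = 1\) by Theorem~\ref{thm:defect}. A vector of square \(-4\) is never divisible by \(2\) in \(L\), so in cases (1) and (2) the curves generate a subset of \(\Delta\) of type \(\rD_6\), \(2\rD_4\) or \(\rA_7\). In case (3), the components of the half-fiber \(F\) span the primitive sublattice \(\rD_5 \oplus \IZ F\), so they generate a subset of type \(\tD_5\). All these subsets have \(g \geq 2\) and \(g+d \geq 4\).

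Assume that \(\delta(X) = 0\). By Table~\ref{tab:defect}, every component of \(\Delta\) then has \(g \leq 1\) or \(g+d \leq 3\). Both \(g\) and \(g+d\) are monotone under inclusion, so our subset does not lie in a single component. It must therefore be of type \(2\rD_4\), with its two halves in distinct components. By the table again, one of these components is of type \(\rA(n,0)\). This is impossible, since no vector in such a component has three mutually orthogonal neighbors. Hence \(\delta(X) > 0\).

Conversely, suppose that \(\delta(X) > 0\) and that (4) fails. The types \(\rA_7\), \(\rA_8\), \(\rA_9\) contain \(\rA_7\). The types \(\rA(n,k)\) with \(n \geq 5\) and \(k \geq 1\) contain \(\rD_6\). So do \(\rE_7\) and \(\tE_6\), and hence all types in the second list of Proposition~\ref{prop:types} other than \(\rE_6\). All pairs in Lemma~\ref{lem:two.large} other than \(2\rA_5\) contain \(2\rD_4\). In all these cases, we conclude by Lemma~\ref{lem:lift}.

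By Table~\ref{tab:defect}, the only case left is that of a single large component \(\Gamma\), of type \(\tD_5\). By Witt's theorem, \(\Gamma\) is the reduction of the set of roots of a primitive sublattice \(\rD_5 \oplus \IZ f\) with \(f^2 = 0\). We may assume that \(f\) is the class of a half-fiber \(F\). By Lemma~\ref{lem:half-fiber}, each simple root of \(\rD_5\) is supported, modulo \(F\), on a half-fiber of \(|2F|\). As the diagram \(\rD_5\) is connected, it is the same half-fiber \(G\) for all of them. Thus \(G\) is of type \(\mathrm{I}_n^*\) with \(n \geq 1\), \(\mathrm{IV}^*\), \(\mathrm{III}^*\) or \(\mathrm{II}^*\). Unless \(G\) is of type \(\mathrm{I}_1^*\), it contains a configuration \(\rD_6\) or \(\rE_6\), whose reduction would have the same \(6\)-dimensional span as \(\Gamma\). The radicals of these spans are not isometric, so \(G\) is of type \(\mathrm{I}_1^*\), and (3) holds.
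\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:etale}]
We recall the construction of the root invariant \cite{Nikulin}. The preimage of a \((-2)\)-curve \(R\) in the K3 surface \(\widetilde X\) is a disjoint union of two curves \(R^+\) and \(R^-\). The classes \(v_R = R^+-R^-\) span a sublattice \(M \subseteq \Pic(\widetilde X)\) orthogonal to \(\pi^*L\). With half the intersection form, \(M\) is negative definite, the \(v_R\) are roots, and the product of \(v_R\) and \(v_{R'}\) is congruent to \(R.R'\) modulo \(2\).

If \(\sum a_R v_R = 0\), then \(\sum a_R R^+\) is invariant under the covering involution, hence a pullback from \(X\). Pushing forward, we see that \(\sum a_R R\) is divisible by \(2\). So \(v_R \mapsto \bar R\) defines a homomorphism \(M \to V\). It maps the finite root system generated by the \(v_R\) onto \(\Delta\). Therefore, \(\Delta\) has no component of type \(\tD\), \(\tE\) or \(\rT\), and the first claim follows from Table~\ref{tab:defect}.

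If \(\widetilde X\) has Picard number at most \(15\), then \(\Delta\) spans a space of dimension at most \(5\). Each of the conditions in Theorem~\ref{thm:smooth} requires dimension at least \(6\).
\end{proof}

We end with three examples over \(\IC\).

\begin{example} \label{ex:D6}
Let \(X\) contain a configuration of type \(\rD_6\), and assume that \(\widetilde X\) has Picard number \(16\). This holds for the \((\rD_6,\rD_6)\)-generic surfaces of \cite{BS}, which depend on \(4\) moduli. By Theorem~\ref{thm:smooth}, \(X\) is not a smooth Reye congruence.

By the proof of Corollary~\ref{cor:etale}, \(\Delta\) lies in the span of the six curves. So \(Z = \Delta^\perp\) has dimension \(4\), with a \(2\)-dimensional radical that is not singular. By Witt's theorem, there is a frame in which \(Z\) is spanned by
\[
\{1,2,3,4\},\quad \{5,6,7\},\quad \{1,2,5,6,8,9\},\quad \{1,3,5,7,8,10\}.
\]
These sets separate the ten indices, so no \(f_i+f_j\) lies in \(Z^\perp\). By Theorem~\ref{thm:frames}, \(X\) has an ample Fano polarization. Thus all these surfaces are counterexamples to the statement in \cite[p.~40]{DR}.
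\end{example}

\begin{example} \label{ex:Kondo}
Kond\=o \cite{Kondo} determined the root invariants of the Enriques surfaces with finite automorphism group. Theorem~\ref{thm:defect} gives the following defects.
\[
\begin{array}{c|ccccccc}
\text{type} & \mathrm{I} & \mathrm{II} & \mathrm{III} & \mathrm{IV} & \mathrm{V} & \mathrm{VI} & \mathrm{VII} \\ \hline
\text{large part of the root system} & \rE_8 & \rD_9 & \rD_8 & 2\rD_5 & \rE_7 & \rE_6 & \rA_9 \\
\delta(X) & 6 & 4 & 3 & 2 & 3 & 0 & 3
\end{array}
\]
For type~VII, this sharpens the result of \cite[Section~6]{MMV}: every Fano--Reye polarization contracts at least three curves, and there is a Reye model with exactly three nodes.
\end{example}

\begin{example}
Case (4) of Theorem~\ref{thm:smooth} does occur. In Allcock's form of the period map \cite{Allcock}, the periods of Enriques surfaces are the oriented positive planes in \(\mathrm{I}_{2,10} \otimes \mathbb{R}\) that are orthogonal to no lattice vector of square \(-1\), and the root invariant consists of the vectors of square \(-2\) orthogonal to the period (see also \cite{Mukai}). Let \(M\) be the overlattice of index \(2\) of \(2\rA_5\). The vectors of \(M \setminus 2\rA_5\) have square at most \(-3\), and \(M\) is odd with discriminant group \((\IZ/3\IZ)^2\). Gluing \(M\) to \(\langle 3 \rangle \oplus \langle 3 \rangle\) gives \(\mathrm{I}_{2,10}\). The plane \(M^\perp \otimes \mathbb{R}\) is then the period of a surface with \(\Delta(X)\) of type \(2\rA_5\).
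\end{example}

\begin{thebibliography}{99}

\bibitem{Allcock}
Daniel Allcock, \emph{The period lattice for Enriques surfaces}, Math. Ann. \textbf{317} (2000), 483--488.

\bibitem{BG}
Simon Brandhorst and V\'ictor Gonz\'alez-Alonso, \emph{527 elliptic fibrations on Enriques surfaces}, arXiv:2408.00306.

\bibitem{BMS}
Simon Brandhorst, Gebhard Martin, and Tobias Schnieders, \emph{The cone conjecture for Enriques surfaces in any characteristic}, arXiv:2604.05827.

\bibitem{BS}
Simon Brandhorst and Ichiro Shimada, \emph{Automorphism groups of certain Enriques surfaces}, Found. Comput. Math. \textbf{22} (2022), 1463--1512.

\bibitem{BH}
Ronald Brown and Stephen Humphries, \emph{Orbits under symplectic transvections II: the case \(K = \IF_2\)}, Proc. London Math. Soc. (3) \textbf{52} (1986), 532--556.

\bibitem{CV}
Alberto Conte and Alessandro Verra, \emph{Reye constructions for nodal Enriques surfaces}, Trans. Amer. Math. Soc. \textbf{336} (1993), 79--100.

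\bibitem{Cossec}
Fran\c{c}ois Cossec, \emph{Reye congruences}, Trans. Amer. Math. Soc. \textbf{280} (1983), 737--751.

\bibitem{CDnodal}
Fran\c{c}ois Cossec and Igor Dolgachev, \emph{On automorphisms of nodal Enriques surfaces}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 247--249.

\bibitem{CD}
Fran\c{c}ois Cossec and Igor Dolgachev, \emph{Enriques surfaces I}, Progress in Mathematics, vol.~76, Birkh\"auser, Boston, 1989.

\bibitem{CDL}
Fran\c{c}ois Cossec, Igor Dolgachev, and Christian Liedtke, \emph{Enriques surfaces I}, 2nd ed., Springer, Singapore, 2025 (numbering as quoted in \cite{MMV}).

\bibitem{DR}
Igor Dolgachev and Igor Reider, \emph{On rank \(2\) vector bundles with \(c_1^2 = 10\) and \(c_2 = 3\) on Enriques surfaces}, Algebraic geometry (Chicago, 1989), Lecture Notes in Math., vol.~1479, Springer, Berlin, 1991, pp.~39--49.

\bibitem{Janssen}
W. A. M. Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. \textbf{266} (1983), 115--133.

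\bibitem{Kim}
Hoil Kim, \emph{Exceptional bundles on nodal Enriques surfaces}, Manuscripta Math. \textbf{82} (1994), 1--13.

\bibitem{Kondo}
Shigeyuki Kond\=o, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. (N.S.) \textbf{12} (1986), 191--282.

\bibitem{MMV}
Gebhard Martin, Giacomo Mezzedimi, and Davide Cesare Veniani, \emph{Nodal Enriques surfaces are Reye congruences}, J. Reine Angew. Math. \textbf{808} (2024), 49--65; numbering as in arXiv:2306.11661.

\bibitem{MRS}
Riccardo Moschetti, Franco Rota, and Luca Schaffler, \emph{Enriques surfaces with non-generic non-degeneracy}, arXiv:2512.18812.

\bibitem{Mukai}
Shigeru Mukai, \emph{Enriques surfaces and root lattices: Enriques surfaces of type \(E_7\)}, lecture at the Kinosaki symposium, 2010.

\bibitem{Nikulin}
Viacheslav Nikulin, \emph{On a description of the automorphism groups of Enriques surfaces}, Soviet Math. Dokl. \textbf{30} (1984), 282--285.

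\bibitem{Seven}
Ahmet Seven, \emph{Orbits of groups generated by transvections over \(\IF_2\)}, J. Algebraic Combin. \textbf{21} (2005), 449--474.

\end{thebibliography}

\end{document}
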